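\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\mmin}{\mu_{\min}}

\title{Free curves of genus one and separable rational connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

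\begin{document}

\begin{abstract}
We prove that a smooth projective variety which contains a free curve of genus one is separably rationally connected, in every characteristic. This settles the genus one case of a question of Gounelas. Up to a common scaling, the very free rational curve we construct approximates both the numerical class of the given curve and the lower bounds it gives for slopes of vector bundles. We deduce that a variety separably connected by genus one curves with non-zero Kodaira--Spencer map is separably rationally connected, and we give a sufficient condition in higher genus.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field and $X$ is a smooth projective variety over $k$ of dimension $n\geq1$. One calls $X$ separably rationally connected if it carries a very free rational curve, that is, a morphism $h:\bP^1\to X$ with $h^*\sT_X$ ample. In characteristic zero this is the same as asking for a rational curve through two general points. In characteristic $p$ it is a much stronger property, and it is hard to verify, because the rational curves supplied by Bend and Break may move only in inseparable families. Indeed, Waldron and Witaszek \cite{WW} have found a smooth Fano fourfold without any free rational curve.

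\medskip
Following Koll\'ar \cite[II.3.1]{Kol}, a non-constant morphism $f:C\to X$ from a smooth projective curve of genus $g$ is \emph{free} if $f^*\sT_X$ is globally generated and has no first cohomology. When $g\geq1$ this forces $f^*\sT_X$ to be ample \cite[Proposition 2.2]{Gou}. The main theorem of Gounelas \cite[Theorem 5.2]{Gou} says that in characteristic zero $X$ is then rationally connected; see also \cite{BM,KSCT}. In characteristic $p$ it says only that the tower of maximal rationally chain connected quotients of $X$ ends in a point. Gounelas asked whether $X$ is in fact separably rationally connected, and proved this for surfaces \cite[Remark 5.6, Proposition 7.1]{Gou}.

The closest later work is that of Jovinelly, Lehmann and Riedl \cite{JLR}. They degenerate very free curves of higher genus to chains of rational curves, and so prove that globally $F$-regular varieties are rationally chain connected. That a very free curve on such a variety yields a very free \emph{rational} curve is left there as an expectation. Other criteria start from a free rational curve \cite{Tian}, or assume that $\sT_X$ is nef on every curve \cite{KW}. We answer the question in genus one, in all dimensions and with no further hypothesis.

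\begin{theorem*}[see \ref{main}]
Let $k$ have any characteristic, and let $f:E\to X$ be a morphism from a smooth projective curve of genus one which is free, or more generally has $f^*\sT_X$ ample. Then $X$ is separably rationally connected.
\end{theorem*}

The rational curve can be made to retain almost all the positivity of $f$. Write $\mmin$ for the least slope of a non-zero quotient bundle.

\begin{theorem*}[see \ref{main}]
With $f$ as above, let $\sV_i$ be finitely many non-zero vector bundles on $X$ and let $\eta>0$. There are a very free $h:\bP^1\to X$ and an integer $N\geq1$ such that
\[
\tfrac1N\,\mmin(h^*\sV_i)\ \geq\ \mmin(f^*\sV_i)-\eta\qquad\text{for all }i.
\]
In particular $f_*[E]$ is a limit of positive multiples of classes of very free rational curves.
\end{theorem*}

In the sixth section we apply this to elliptically connected varieties, which were classified in characteristic zero in \cite[Theorem 6.2]{Gou}.

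\begin{theorem*}[see \ref{elliptic}]
The variety $X$ is separably rationally connected if and only if it is separably connected by a family of genus one curves whose Kodaira--Spencer map is non-zero.
\end{theorem*}

The statement one would most like is the first theorem for every $g\geq1$. We have not been able to prove or disprove it for $g\geq2$. The last section contains what the method gives there, namely a criterion for hyperelliptic curves under an extra symmetry assumption.

\medskip
The proof does not take a rational component of a degeneration of $f$, since such a component need not be free. Instead we deform $f$ to a morphism from a Tate curve, and pull this curve back to a family over a non-archimedean annulus. The family has a section which is close to two different torsion points on the two boundary circles. Multiplying it by a large power of $p$ makes it as close to them as we please, \emph{while the family stays the same}. The resulting map from the annulus to $X$ is almost constant on each boundary circle. A fixed family of deformations of the Tate curve is then enough to correct the error and close up both ends with discs.

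Two ingredients are adaptations of known techniques. Lemma \ref{spray} is a Newton iteration modulo torsion in the style of Tougeron and Elkik \cite{Elk}. Gluing maps with the help of an auxiliary family of deformations is the method of sprays from Oka theory \cite{Gro}. A related construction of Xu and Xu \cite{XX} moves a very free rational curve, assumed to exist, through any given point of an open variety.

\section{Vector bundles and the Tate curve}

We first record how slopes on a genus one curve are detected by cohomology.

\begin{lemma}\label{slopes}
Let $E$ be an elliptic curve over an algebraically closed field, $\sV$ a non-zero vector bundle and $D$ a divisor on $E$.
\begin{enumerate}
\item If $\mmin(\sV)>\deg D$, then $H^1(E,\sV(-D))=0$.
\item If $H^1(E,\sV(-D))=0$, then $\mmin(\sV)\geq\deg D$.
\item If $m$ is invertible in the field, then $\mmin([m]^*\sV)=m^2\mmin(\sV)$.
\end{enumerate}
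\end{lemma}

\begin{proof}
By Serre duality, a non-zero $H^1$ gives a non-zero map $\sV\to\sO(D)$, whose image is a quotient line bundle of degree at most $\deg D$. This proves (1). In (2), every quotient bundle $\sQ$ has $H^1(\sQ(-D))=0$, so $\deg\sQ(-D)\geq0$ by Riemann--Roch. For (3), the map $[m]$ is an \'etale Galois cover of degree $m^2$, and the Harder--Narasimhan filtration of $[m]^*\sV$ descends by uniqueness.
\end{proof}

From now on $F=k((t))$. For non-zero $Q\in tk[[t]]$, let $E_Q$ be the Tate curve over $F$. We recall its properties from \cite{Tate} and \cite[\S5.1]{FvdP}. It is defined over $k((Q))$ and has $j$-invariant $Q^{-1}+744+\cdots$. There is an analytic homomorphism $\mathbb G_m\to E_Q$ which is a local isomorphism and induces $L^*/Q^{\mathbb Z}\cong E_Q(L)$ for every complete extension $L$ of $F$. We write $\langle u\rangle$ for the image of $u$. If $u\notin Q^{\mathbb Z}$, its Weierstrass coordinates are
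\begin{equation}\label{tate}
\begin{aligned}
x(u)&=\sum_{m\geq0}\frac{Q^mu}{(1-Q^mu)^2}+\sum_{m\geq1}\frac{Q^mu^{-1}}{(1-Q^mu^{-1})^2}-2s_1,\\
y(u)&=\sum_{m\geq0}\frac{(Q^mu)^2}{(1-Q^mu)^3}-\sum_{m\geq1}\frac{Q^mu^{-1}}{(1-Q^mu^{-1})^3}+s_1,
\end{aligned}
\end{equation}
where $s_1=\sum_{m\geq1}mQ^m/(1-Q^m)$.

When $k$ has characteristic $p>0$, we fix a prime $\ell\geq5$ different from $p$ and a primitive $\ell$-th root of unity $\zeta\in k$.

\begin{proposition}\label{totate}
Assume $p>0$. Let $f:E\to X$ be a morphism from an elliptic curve with $\mmin(f^*\sT_X)>2$. Let $\sV_i$ be finitely many non-zero vector bundles on $X$, and let $e_i<\mmin(f^*\sV_i)$ be integers. Then there are a Tate curve $E_Q$ over $F$ and a $k$-morphism $\phi:E_Q\to X$ which sends $\langle1\rangle$ and $\langle\zeta\rangle$ to $k$-points of $X$, and such that $\mmin(\phi^*\sV_i)\geq e_i$ over $\overline F$ for all $i$.
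\end{proposition}

\begin{proof}
Let $Y=Y_1(\ell)_k$ be the fine moduli scheme of elliptic curves with a point of order $\ell$. It is a smooth irreducible curve \cite{KM}. Let $o$ and $o'$ be the zero section and the marked section of the universal curve. Choosing a point of order $\ell$ makes $E$ one of its fibres.

Let $H\to Y$ parametrise morphisms from the fibres to $X$ which send $o$ to $f(o)$ and $o'$ to $f(o')$. By Lemma \ref{slopes} we have $H^1(E,f^*\sT_X(-o-o'))=0$, so $H\to Y$ is smooth at $[f]$ by \cite[II.1.7]{Kol}. Also $H^1(E,f^*\sV_i(-e_io))=0$ for all $i$. Smoothness and these vanishings hold on an open neighbourhood $H'$ of $[f]$, and $H'$ dominates $Y$.

The Tate curve over the Laurent series field $k((Q))$, marked by $\langle\zeta\rangle$, lies over the generic point of $Y$, since its $j$-invariant is transcendental over $k$. So it lifts to a point of $H'$ over a finite extension of $k((Q))$. As $k$ is algebraically closed, this extension has the form $k((t))$ with $Q\in tk[[t]]$. This gives $\phi$, and Lemma \ref{slopes}(2) gives the bounds on slopes.
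\end{proof}

\section{Definition of linked curves: Points over an annulus}

We use rigid geometry over $K=k((\pi))$, with \cite{FvdP} as reference. The index $j$ always runs over $\{0,\infty\}$. Let $z$ be the coordinate on $\bP^1_K$ and put $y_0=z/\pi$ and $y_\infty=1/(\pi z)$. The line is admissibly covered by two disjoint discs and an annulus,
\[
D_j=\{|y_j|\leq1\},\qquad U=\{|\pi|\leq|z|\leq|\pi|^{-1}\}.
\]
We write
\[
A=\sO(U),\qquad B_j=\sO(D_j)=K\langle y_j\rangle,\qquad A_j=\sO(U\cap D_j)=K\langle y_j,y_j^{-1}\rangle
\]
and give these Banach algebras their supremum norms. Tuples are given the maximum norm. The ring $A$ is a principal ideal domain \cite[\S2.2]{FvdP}. The inclusion $A\subset A_j$ does not increase norms, and $B_j\subset A_j$ preserves them. The norm of $\sum a_my_j^m\in A_j$ is $\max|a_m|$. It is multiplicative, and we let $L_j$ be the completion of $\Frac A_j$.

A \emph{parameter} is an element $\tau=\pi^Mb(z)\in A$ of norm less than $1$, where $b\in k[z,z^{-1}]$ is non-zero. Factoring out the lowest or the highest term of $b$ gives
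\[
\tau=y_j^{m_j}\beta_j\qquad\text{with }m_j\in\mathbb Z,\quad\beta_j\in B_j^*.
\]
Thus $\tau$ is a unit of $A_j$, although it may have zeros on $U$. The substitution $t\mapsto\tau$ defines embeddings $k[[t]]\to A$ and $F\to A_j$.

\begin{lemma}\label{inverse}
Let $\tau$ be a parameter and $c\geq0$ an integer. There are bounded $K$-linear maps $\rho_j:A_j\to A$ such that $\alpha-\tau^c\rho_j(\alpha)\in y_jB_j$ for all $\alpha\in A_j$.
\end{lemma}

\begin{proof}
Expand $\tau^{-c}\alpha=\sum a_my_j^m$ and set $\rho_j(\alpha)=\sum_{m\leq-cm_j}a_my_j^m$. On $U$ we have $1\leq|y_j|\leq|\pi|^{-2}$, so this series converges there and $\rho_j$ is bounded. Finally
\[
\alpha-\tau^c\rho_j(\alpha)=\beta_j^c\sum_{m>-cm_j}a_my_j^{m+cm_j}\in y_jB_j.\qedhere
\]
\end{proof}

\begin{definition}\label{linked}
Let $\Gamma$ be a smooth projective geometrically connected curve over $F$ with distinct points $\sigma_0,\sigma_\infty\in\Gamma(F)$. We say that $(\Gamma,\sigma_0,\sigma_\infty)$ is \emph{linked} if there are a parameter $\tau$, making $\Frac A$ an extension of $F$, and a sequence $P_\nu\in\Gamma(\Frac A)$ such that for both values of $j$:
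\begin{enumerate}
\item $P_\nu$ converges to $\sigma_j$ in $\Gamma(L_j)$;
\item for some analytic local coordinate $u_j$ centred at $\sigma_j$ and defined over $F$, we have $u_j(P_\nu)\in A_j$ for all large $\nu$.
\end{enumerate}
\end{definition}

Condition (2) then holds for every such coordinate. Indeed, any other one is a power series in $u_j$ over $F$ with positive radius of convergence, and $A_j$ is a closed $F$-subalgebra of $L_j$. It is essential that $\tau$ does not depend on $\nu$.

The next proposition is where positive characteristic is used.

\begin{proposition}\label{tatelinked}
If $p>0$, then $(E_Q,\langle\zeta\rangle,\langle1\rangle)$ is linked for every Tate curve $E_Q$ over $F$.
\end{proposition}

\begin{proof}
Put $\zeta_0=\zeta$, $\zeta_\infty=1$ and
\[
\tau=\pi^2\,\frac{(z-1)(z-\zeta)}{z},\qquad v=\frac{z-\zeta}{z-1}.
\]
The functions $\tau$, $\tau v$ and $\tau v^{-1}$ all belong to $A$ and have norm $|\pi|$. Let $q$ run through the powers of $p$ congruent to $1$ modulo $\ell$.

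Substitute $u=v^q$ in \eqref{tate}. No denominator is zero, because $v^q\neq1$ and $|v|=1>|Q|$ in $L_0$. The image of $Q$ in $A$ is $\tau$ times an element of norm at most $1$. So for $m\geq q$ the elements $Q^mv^{\pm q}$ lie in $A$ and have norm at most $|\pi|^m$. Each series therefore consists of finitely many terms in $\Frac A$ and a tail converging in $A$. Their sums are the coordinates of a point $P_q\in E_Q(\Frac A)$, as the Weierstrass equation can be checked in $L_0$. The image of $P_q$ in $E_Q(L_j)$ is $\langle v^q\rangle$.

We have
\[
v=\frac{\zeta-\pi y_0}{1-\pi y_0}=\frac{1-\zeta\pi y_\infty}{1-\pi y_\infty},
\]
so $v-\zeta_j$ lies in $A_j$ and has norm $|\pi|$ there. Since $\zeta_j^q=\zeta_j$, it follows that
\[
v^q-\zeta_j=(v-\zeta_j)^q\in A_j,\qquad\|v^q-\zeta_j\|=|\pi|^q.
\]
As $u-\zeta_j$ is an analytic local coordinate at $\langle\zeta_j\rangle$, both conditions of Definition \ref{linked} hold.
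\end{proof}

\section{Deformations with prescribed values}

In this section we construct the deformations used for gluing. Let $S$ be a flat projective curve over $k[[t]]$ with disjoint sections $\sigma_0,\sigma_\infty$ in its smooth locus, and put $\Sigma=\sigma_0+\sigma_\infty$. Let $\Phi:S\to X$ be a $k$-morphism contracting $\sigma_j$ to a point $x_j\in X(k)$. Fix formal coordinates $\widehat\sO_{X,x_j}=k[[\xi_j]]$, where $\xi_j$ is an $n$-tuple. Finally let
\[
R=k[[t,w_0,w_\infty]],
\]
where $w_0$ and $w_\infty$ are $n$-tuples of variables. Since $S$ has relative dimension one, $H^1$ of a vector bundle on $S$ or $S_R$ commutes with arbitrary base change.

\begin{lemma}\label{spray}
Suppose that $t^a$ kills $M=H^1(S,\Phi^*\sT_X(-\Sigma))$, where $a\geq1$, and put $c=2a+1$. There is a $k$-morphism $\Psi:S_R\to X$ such that
\begin{enumerate}
\item $\Psi$ agrees with $\Phi$ modulo $t^{a+1}$;
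\item $\Psi\circ\sigma_j$ is the $R$-point of $X$ with coordinates $\xi_j=t^cw_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\geq c$ we construct $\Psi_m:S_{R/t^m}\to X$ satisfying (1), and satisfying (2) modulo $t^m$. For $m=c$ take the map induced by $\Phi$.

Given $\Psi_m$, restrict it to $R/t^{m-a}$ and try to lift this restriction to $R/t^{m+1}$ subject to (2). The kernel of $R/t^{m+1}\to R/t^{m-a}$ has square zero because $m\geq2a+1$, and it is isomorphic to $R/t^{a+1}$. Lifts with the prescribed restriction to $\Sigma$ exist locally because $X$ is smooth. By (1), the obstruction to a global lift lies in
\[
H^1\bigl(S_{R/t^{a+1}},\Phi^*\sT_X(-\Sigma)\bigr)=M\otimes_{k[[t]]}R/t^{a+1}.
\]
Its image in $M\otimes R/t^a$ is the obstruction to lifting as far as $R/t^m$, which vanishes since $\Psi_m$ exists. But $M\otimes R/t^{a+1}\to M\otimes R/t^a$ is an isomorphism, as $t^aM=0$. Hence there is a lift $\Psi_{m+1}$. It agrees with $\Psi_m$ modulo $t^{m-a}$, so it satisfies (1).

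The $\Psi_m$ converge to a morphism on the $t$-adic completion of $S_R$. Since $R$ is $t$-adically complete, this morphism is algebraic by \cite[5.4.1]{EGA}.
\end{proof}

\section{Proving separable rational connectedness}

We now turn a linked curve into a rational one.

\begin{theorem}\label{gluing}
Let $(\Gamma,\sigma_0,\sigma_\infty)$ be linked and put $\Sigma=\sigma_0+\sigma_\infty$. Let $\phi:\Gamma\to X$ be a $k$-morphism which sends each $\sigma_j$ to a $k$-point $x_j$ and satisfies $H^1(\Gamma,\phi^*\sT_X(-\Sigma))=0$. Then there is a very free $h:\bP^1\to X$.

Suppose moreover that $\Delta$ is an effective divisor on $\Gamma$ disjoint from $\Sigma$, and that we are given finitely many non-zero vector bundles $\sV_i$ on $X$ and integers $d_i$ with
\[
H^1(\Gamma,\phi^*\sV_i(-d_i\Delta-\Sigma))=0.
\]
Then we can choose $h$, and an integer $N\geq0$, so that $\mmin(h^*\sV_i)>d_iN$ for all $i$.
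\end{theorem}

\begin{proof}
Add $(\sT_X,0)$ to the list of pairs $(\sV_i,d_i)$, taking $\Delta=0$ if no divisor is given. It is then enough to prove the inequalities.

\smallskip
\emph{Step 1: A model and its deformations.}
Choose a regular projective model $S$ of $\Gamma$ over $k[[t]]$. After blowing up closed points, we may assume that $\phi$ extends to $\Phi:S\to X$ and that the closures of $\sigma_0$, $\sigma_\infty$ and $\Delta$ are pairwise disjoint \cite[\S9.2]{Liu}. We denote these closures by the same letters. Since $S$ is regular, the sections $\sigma_j$ lie in its smooth locus. The completed local ring of $S$ at the closed point of $\sigma_j$ is therefore $k[[t,\theta_j]]$, where $\theta_j$ is a local equation of $\sigma_j$.

The modules $H^1(S,\Phi^*\sV_i(-d_i\Delta-\Sigma))$ are finitely generated and torsion. Choose $a\geq1$ such that $t^a$ kills all of them, and take $c$ and $\Psi$ from Lemma \ref{spray}. Put
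\[
\sW_i=\Psi^*\sV_i(-d_i\Delta),\qquad M_i=H^1(S_R,\sW_i(-\Sigma)).
\]
By Lemma \ref{spray}(1) and base change, $t^a$ kills $M_i/t^{a+1}M_i$. Thus $t^aM_i=t^{a+1}M_i$, so $t^aM_i=0$ by Nakayama's lemma. In particular
\begin{equation}\label{torsion}
t^cM_i=0.
\end{equation}
Write $w=(w_0,w_\infty)$. By Lemma \ref{spray}(2), the restriction of $\Psi$ to the completed local ring $k[[t,\theta_j,w]]$ of $S_R$ has the form
\begin{equation}\label{expansion}
\xi_j=t^cw_j+\theta_jG_j(t,\theta_j,w),\qquad G_j\in k[[t,\theta_j,w]]^n.
\end{equation}

\smallskip
\emph{Step 2: The choice of a section.}
Let $\tau$ and $P_\nu$ be as in Definition \ref{linked}, and take $\rho_j$ from Lemma \ref{inverse}. The operators $\rho_j$ do not depend on $\nu$. For large $\nu$, the point $P_\nu\in\Gamma(L_j)$ specialises to the closed point of $\sigma_j$, and $\vartheta_j=\theta_j(P_\nu)$ lies in $A_j$ and tends to zero. Fix $\nu$ so large that, for both $j$,
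\begin{equation}\label{small}
\|\vartheta_j\|<1,\qquad\|\rho_j\|\,\|\vartheta_j\|\leq|\pi|.
\end{equation}

As $S$ is proper and $A$ is a principal ideal domain, $P_\nu$ extends to a morphism $s:\Spec A\to S$ over $k[[t]]$. Its restriction to $\Spec A_j$ is the composite
\[
\Spec A_j\longrightarrow\Spec k[[t,\theta_j]]\longrightarrow S,\qquad(t,\theta_j)\mapsto(\tau,\vartheta_j),
\]
because the two morphisms agree over $L_j\supset A_j$. In particular $Z=s^*\Delta$ is an effective divisor on $U$ which misses both boundary circles. We regard it as a divisor on $\bP^1_K$ disjoint from $D_0\cup D_\infty$, and put $N=\deg Z$.

\smallskip
\emph{Step 3: Closing up the annulus.}
Let $\omega=(\omega_0,\omega_\infty)\in A^{2n}$ have norm at most $|\pi|$. The substitution $(t,w)\mapsto(\tau,\omega)$ and the morphism $s$ together give $(s,\omega):\Spec A\to S_R$. Put $h_\omega=\Psi\circ(s,\omega)$. By \eqref{expansion}, the restriction of $h_\omega$ to $\Spec A_j$ has coordinates
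\begin{equation}\label{boundary}
\xi_j=\tau^c\omega_j+\alpha_j(\omega),\qquad\text{where }\alpha_j(\omega)=\vartheta_jG_j(\tau,\vartheta_j,\omega).
\end{equation}
The coefficients of $G_j$ lie in $k$, so
\[
\|\alpha_j(\omega)\|\leq\|\vartheta_j\|,\qquad
\|\alpha_j(\omega)-\alpha_j(\omega')\|\leq\|\vartheta_j\|\,\|\omega-\omega'\|.
\]
By \eqref{small}, the map
\[
\omega\longmapsto\bigl(-\rho_0(\alpha_0(\omega)),\,-\rho_\infty(\alpha_\infty(\omega))\bigr)
\]
sends the closed ball of radius $|\pi|$ in $A^{2n}$ to itself and is a contraction. Let $\omega$ be its fixed point. Then \eqref{boundary} becomes
\[
\xi_j=\alpha_j(\omega)-\tau^c\rho_j(\alpha_j(\omega))\in y_jB_j^n.
\]
This tuple has norm less than $1$ by \eqref{boundary}. It therefore defines a morphism $\Spec B_j\to\Spec k[[\xi_j]]\to X$, which agrees with $h_\omega$ on $\Spec A_j$.

The three induced analytic maps on $U$, $D_0$ and $D_\infty$ glue. By rigid GAGA \cite[\S4.10]{FvdP}, they come from an algebraic morphism $h_K:\bP^1_K\to X_K$.

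\smallskip
\emph{Step 4: Positivity.}
Fix $i$ and let $r$ be the rank of $\sV_i$. Trivialise $\sV_i$ near each $x_j$. This trivialises $\sW_i$ over $k[[t,\theta_j,w]]$, since $\Delta$ misses $\sigma_j$. It also trivialises $h_K^*\sV_i(-d_iZ)$ over $D_j$, and the two trivialisations are compatible on $U\cap D_j$.

By \eqref{torsion}, the image of the restriction map
\[
H^0(S_R,\sW_i)\longrightarrow H^0(\Sigma_R,\sW_i)=R^r\oplus R^r
\]
contains $t^c(R^r\oplus R^r)$. Hence there is an $R$-linear map $e:R^r\oplus R^r\to H^0(S_R,\sW_i)$ such that, for $\gamma=(\gamma_0,\gamma_\infty)$, the expansion of $e(\gamma)$ at $\sigma_j$ is
\[
t^c\gamma_j+\theta_jT_j\gamma.
\]
Here $T_j$ is an $r\times2r$ matrix over $k[[t,\theta_j,w]]$.

Pull back by $(s,\omega)$ and extend $A$-linearly. Each $\gamma\in A^{2r}$ now gives a section of $h_K^*\sV_i(-d_iZ)$ over $U$. Its restriction to $U\cap D_j$ is $\tau^c\gamma_j+\vartheta_j\overline T_j\gamma$, where $\overline T_j=T_j(\tau,\vartheta_j,\omega)$ has entries of norm at most $1$.

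Let $\lambda_0,\lambda_\infty\in K^r$ be arbitrary. By \eqref{small} and the contraction principle, the equations
\[
\gamma_j=\rho_j\bigl(\lambda_j-\vartheta_j\overline T_j\gamma\bigr),\qquad j=0,\infty,
\]
have a solution $\gamma\in A^{2r}$. For this solution Lemma \ref{inverse} gives
\[
\tau^c\gamma_j+\vartheta_j\overline T_j\gamma\in\lambda_j+y_jB_j^r.
\]
So the section extends over $D_j$, with value $\lambda_j$ at $z=j$. By GAGA it is algebraic.

Thus the global sections of $h_K^*\sV_i(-d_iZ)$ take arbitrary values at two distinct points of $\bP^1_K$. Every line bundle summand must then have degree at least $1$, which says that $\mmin(h_K^*\sV_i)>d_iN$.

\smallskip
\emph{Step 5: Returning to $k$.}
For a morphism $h$ from $\bP^1$, the inequalities just proved are equivalent to
\begin{equation}\label{open}
H^1\bigl(\bP^1,h^*\sV_i\otimes\sO(-d_iN-2)\bigr)=0\qquad\text{for all }i.
\end{equation}
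These conditions define an open subscheme of $\Hom(\bP^1,X)$. It is locally of finite type over $k$ and has a $K$-point, so it has a $k$-point.
\end{proof}

We can now prove the main theorem. Its hypothesis holds whenever $f^*\sT_X$ is ample, and in particular whenever $f$ is free.

\begin{theorem}\label{main}
Let $k$ have any characteristic, and let $f:E\to X$ be a morphism from a smooth projective curve of genus one with $\mmin(f^*\sT_X)>0$. Then $X$ is separably rationally connected.

More precisely, given finitely many non-zero vector bundles $\sV_i$ on $X$ and $\eta>0$, there are a very free $h:\bP^1\to X$ and an integer $N\geq1$ such that
\[
\mmin(h^*\sV_i)\geq N\bigl(\mmin(f^*\sV_i)-\eta\bigr)\qquad\text{for all }i.
\]
\end{theorem}

\begin{proof}
Choose an origin $o\in E$ and an integer $m$, invertible in $k$, such that $m^2\eta\geq5$ and $m^2\mmin(f^*\sT_X)>4$. Put
\[
f'=f\circ[m],\qquad d_i=\lceil m^2\mmin(f^*\sV_i)\rceil-5.
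\]
Add the pairs $(\sT_X,0)$ and $(\sO_X,-5)$ to the list of pairs $(\sV_i,d_i)$. By Lemma \ref{slopes}(3), every pair in the enlarged list satisfies
\begin{equation}\label{margin}
\mmin(f'^*\sV_i)>d_i+4.
\end{equation}
We claim that there are $h:\bP^1\to X$ and $N'\geq0$ with $\mmin(h^*\sV_i)>d_iN'$ for every pair.

Suppose first that $p>0$. In this case we use only the weaker inequalities $\mmin(f'^*\sV_i)>d_i+3$. Proposition \ref{totate} gives $\phi:E_Q\to X$ with $\mmin(\phi^*\sV_i)\geq d_i+3$. Put $\sigma_0=\langle\zeta\rangle$, $\sigma_\infty=\langle1\rangle$ and $\Delta=\langle\zeta^2\rangle$. The divisor $d_i\Delta+\Sigma$ has degree $d_i+2$, so Lemma \ref{slopes}(1) gives all the vanishings required in Theorem \ref{gluing}. The curve is linked by Proposition \ref{tatelinked}, and the claim follows.

Now suppose that $k$ has characteristic zero. Spread out $X$, $E$, $o$, $f'$ and the $\sV_i$ over a finitely generated subring $\Lambda\subset k$. By \eqref{margin}, after localising $\Lambda$ we may assume that $H^1(f'^*\sV_i(-(d_i+4)o))$ vanishes on every fibre. On the geometric fibre over a closed point, Lemma \ref{slopes}(2) gives $\mmin(f'^*\sV_i)\geq d_i+4$. The previous case provides $N'$ and a rational curve on this fibre. That curve is very free, so the relative scheme of morphisms from $\bP^1$ is smooth over $\Lambda$ at the corresponding point. Hence the open subscheme defined by \eqref{open}, with $N'$ in place of $N$, dominates $\Spec\Lambda$. It therefore has a $k$-point over $\Lambda\subset k$, which proves the claim.

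The pair $(\sT_X,0)$ shows that $h$ is very free. The pair $(\sO_X,-5)$ gives $0>-5N'$, so $N'\geq1$. With $N=m^2N'$, the original bundles satisfy
\[
\mmin(h^*\sV_i)>N'\bigl(m^2\mmin(f^*\sV_i)-5\bigr)\geq N\bigl(\mmin(f^*\sV_i)-\eta\bigr).\qedhere
\]
\end{proof}

\begin{remark}
Include among the $\sV_i$ line bundles forming a basis of $N^1(X)_{\mathbb R}$, together with their inverses. The degree of each of them on $\frac1Nh_*[\bP^1]$ is then within $\eta$ of its degree on $f_*[E]$. This proves the assertion about numerical classes in the introduction.
\end{remark}

\section{Elliptically connected varieties in any characteristic}

Let $\cC\to B$ be a smooth projective family of genus one curves over a smooth variety, and let $u:\cC\to X$ be a morphism. As in \cite[\S3]{Gou}, the family \emph{separably connects} $X$ if $u^{(2)}:\cC\times_B\cC\to X\times X$ is smooth at the generic point. The example $E\times\bP^1$ shows that this alone does not make $X$ rationally connected. It does so once the curves vary in moduli to first order.

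\begin{theorem}\label{elliptic}
In any characteristic, the following are equivalent.
\begin{enumerate}
\item $X$ is separably rationally connected.
\item Every smooth projective curve admits a free morphism to $X$.
\item Some curve of genus one admits a free morphism to $X$.
\item $X$ is separably connected by a family of genus one curves whose Kodaira--Spencer map is non-zero at a general point of the base.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1)$\Rightarrow$(2), compose a very free rational curve with a morphism $C\to\bP^1$ of degree at least $2g(C)+1$. The implication (2)$\Rightarrow$(3) is trivial.

Assume (3). By Lemma \ref{slopes}(3) there is $f:E\to X$ with $\mmin(f^*\sT_X)>2$. Take a prime $\ell\geq5$ invertible in $k$, and consider the scheme of morphisms to $X$ from the fibres of the universal curve over $Y_1(\ell)$. It is smooth over $Y_1(\ell)$ on an irreducible neighbourhood $B$ of $[f]$. Since $Y_1(\ell)$ is \'etale over the moduli stack of elliptic curves, the family over $B$ has non-zero Kodaira--Spencer map. For distinct $c,c'\in E$ we have $H^1(E,f^*\sT_X(-c-c'))=0$, so the differential of $u^{(2)}$ is surjective at $(c,c')$. This gives (4).

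Assume (4). Choose $b\in B$ at which the Kodaira--Spencer map is non-zero, and points $c,c'$ of $E=\cC_b$ such that $u^{(2)}$ is smooth at $(c,c')$. Put $f=u|_E$. Then $du:\sT_\cC|_E\to f^*\sT_X$ is surjective at $c$, and the sequence
\begin{equation}\label{ks}
0\to\sT_E\to\sT_\cC|_E\to T_bB\otimes\sO_E\to0
\end{equation}
does not split. By Theorem \ref{main} it is enough to show that $\mmin(f^*\sT_X)>0$.

If not, $f^*\sT_X$ has a stable quotient $\sQ$ of slope at most zero, and the composite $\alpha:\sT_\cC|_E\to\sQ$ is non-zero. Both outer terms of \eqref{ks} are trivial bundles, so $\sQ$ has a non-zero section. Stability then gives $\sQ\cong\sO_E$. The restriction of $\alpha$ to $\sT_E$ is zero, since otherwise it would be an isomorphism and would split \eqref{ks}. So $\alpha$ is induced by a linear form on $T_bB$.

A tangent vector to $\cC\times_B\cC$ at $(c,c')$ is a pair of vectors with the same image in $T_bB$. Its image under
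\[
T_{f(c)}X\oplus T_{f(c')}X\twoheadrightarrow\sQ|_c\oplus\sQ|_{c'}=k\oplus k
\]
therefore lies on the diagonal. This contradicts the smoothness of $u^{(2)}$ at $(c,c')$.
\end{proof}

\section{Towards higher genus}

Theorem \ref{gluing} places no restriction on the genus of $\Gamma$. In odd characteristic there are linked curves of every genus, with graphs of Frobenius playing the role of multiplication by $q$. This gives the following criterion.

\begin{proposition}\label{hyper}
Assume $p>2$. Let $b\in\overline{\mathbb F}_p[x]$ be squarefree of degree $2g+1$ with $b(0)=0$. Let $C$ be the smooth projective curve $y^2=b(x)$ over $k$, and let $c_0,c_\infty$ be its points over $x=0,\infty$. Suppose that there is a $k$-morphism
\[
f:C\times\Spec k((t^{1/2}))\to X
\]
which sends $c_0$ and $c_\infty$ to $k$-points, satisfies $H^1(f^*\sT_X(-c_0-c_\infty))=0$, and is invariant under $(y,t^{1/2})\mapsto(-y,-t^{1/2})$. Then $X$ is separably rationally connected.
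\end{proposition}

\begin{proof}
The quotient by the involution is the curve $\Gamma$ over $F$ with equation $tY^2=b(x)$, where $Y=y/t^{1/2}$. Let $\sigma_j$ be the image of $c_j$. The morphism $f$ and the vanishing of $H^1$ descend to $\Gamma$. By Theorem \ref{gluing}, it remains to show that $(\Gamma,\sigma_0,\sigma_\infty)$ is linked.

Take $\tau=\pi^{2g+2}b(z)$, which has norm $|\pi|$ in $A$. For each power $q$ of $p$ with $b\in\mathbb F_q[x]$, define $P_q$ by
\[
x=z^q,\qquad Y=\pi^{-g-1}b(z)^{(q-1)/2}.
\]
Then $\tau Y^2=b(z)^q=b(z^q)$, so $P_q\in\Gamma(\Frac A)$.

In $L_0$ we have $|z|=|b(z)|=|\pi|$, so $P_q\to\sigma_0$. The local coordinate $Y$ at $\sigma_0$ takes values in $A_0$. In $L_\infty$ we have $|z^q|\to\infty$, so $P_q\to\sigma_\infty$. The local coordinate $x^g/Y$ at $\sigma_\infty$ takes values in $A_\infty$, because $b(z)$ is a unit there.
\end{proof}

\begin{remark}
Without the invariance condition, the hypothesis of Proposition \ref{hyper} would be met by the constant family attached to any very free morphism $C\to X$. We do not know how to produce an invariant family from such a morphism. Gounelas's question therefore remains open for $g\geq2$. By Theorem \ref{elliptic}, it is now equivalent to the question of whether a free curve of genus at least two forces the existence of a free curve of genus one.
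\end{remark}

\end{document}
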